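\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sv}{\mathsf v}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bv}{\mathbf v}
\newcommand{\vk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{{\rm ph}}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Representations for the\\
Three-Body T-Matrix in Unphysical Energy Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
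\maketitle

\begin{abstract}
A new proof is given of Motovilov's theorem, which expresses the Faddeev
components of the three-body T-matrix in unphysical energy sheets through
quantities taken in the physical sheet. The Faddeev equations are posed in
a Hilbert space of functions on a complex contour for the spectator
momentum. There their kernel is compact without being iterated, and the
equations for two sheets differ by a factorized term. The representation
then follows from a resolvent identity. All the sheets, domains and
potentials of the original theorem are covered. The proof also shows that
the inverse truncated scattering matrices are meromorphic, and it allows
zero-energy resonances in the pair subsystems.
\end{abstract}

\section{Introduction}

Resonances of a quantum system appear as poles of its resolvent and
scattering matrix once the energy has been carried through the continuous
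spectrum. This point of view, which originates with {\sc G.~Gamow}
\cite{Gamow}, is well developed for two particles with an exponentially
decreasing interaction. Three particles are harder to treat. The pair
potentials do not decay along certain directions in configuration space,
while the continued free Green function grows exponentially.

For dilation analytic potentials the difficulty is removed by complex
scaling \cite{BC}, and the eigenvalues of the scaled Hamiltonian can be
related to poles of scattering amplitudes \cite{Hagedorn}, \cite{Balslev}.
Without analyticity in the coordinates, {\sc J.~Derezi\'nski} \cite{Der}
continued the two-cluster amplitudes through the part of the spectrum below
the breakup threshold.

The result with which we are concerned is due to {\sc A.\,K.~Motovilov}
\cite{M} (see also \cite{MTMF}). It deals with the matrix $M(z)$ of Faddeev
components of the T-matrix for exponentially decreasing pair potentials.
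This matrix continues to explicit domains in all the sheets $\Pi_l$ reached
by going around two-body thresholds, and in the two sheets adjoining the
breakup cut. The continuation is
\begin{equation}\label{intro}
 M\big|_{\Pi_l}=M-\bQ^\dagger LA\,S_l^{-1}\tilde L\,\bQ .
\end{equation}
Here $\bQ$ and $\bQ^\dagger$ are half-on-shell operators, $S_l$ is a
truncated scattering matrix, and $L$, $\tilde L$, $A$ are diagonal scalar
matrices. Everything on the right belongs to the physical sheet.

The proof in \cite{M} rests on the theory of {\sc L.\,D.~Faddeev}
\cite{Faddeev} in H\"older spaces, where the fifth power of the kernel is
compact. It examines the singularities of the first iterations in order to
continue the on-shell operators. It then continues the iterations to the
unphysical sheets (the computation is written out for the first one) and
solves the continued equations by block elimination. The later account
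\cite{MSurvey} outlines the same method, and the recent work \cite{KM}
applies it to a multichannel Friedrichs--Faddeev model. We know of no other
proof in the three-body case.

In the present paper the whole equation is moved to a complex contour, so
that the kernels of its iterations never have to be examined. The contour
follows the ray through $z^{1/2}$ slightly past that point and then turns
parallel to the real axis. By an elementary positivity, Eq.~\eqref{positive},
the only singularity left in the kernel is a real one that does not depend
on $z$. Consequently the kernel is compact and holomorphic, and the equations
for $M$ and $M|_{\Pi_l}$ act in the same Hilbert space. Subtracting them
gives \eqref{intro}, as in the two-body problem. No result of \cite{M} or
\cite{Faddeev} is used. We also obtain the meromorphy of $S_l^{-1}$; the
study of the invertibility of $S_l$ was postponed in \cite[Sec.~10]{M}.

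Several ingredients are borrowed. Factorized Faddeev equations in Hilbert
space were used by {\sc J.~Ginibre} and {\sc M.~Moulin} \cite{GM}. The
time-decay estimate in Lemma~\ref{compact} adapts that of {\sc R.~Iorio} and
{\sc M.~O'Carroll} \cite{IO}. Deforming the spectator momentum is a standard
device of numerical work \cite{HS}, \cite{Gl}, \cite{PA}, \cite{DIB}, and a
path along the segment $[0,z]$ in the variable $p^2$ is used in \cite{M} for
individual iterations. Treating residues as additional unknowns goes back at
least to \cite{OT} and is central in \cite{M}.

The paper is arranged as follows. Sec.~2 fixes the notations, Sec.~3 treats
the two-body T-matrix, and Sec.~4 describes the sheets and domains. In
Sec.~5 the Faddeev equations are posed on the contours. In Sec.~6 they are
continued through the cut. The representation is derived in Sec.~7 and
stated as Theorem~\ref{main}.

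\section{Notations}

Let $P=(k_\alpha,p_\alpha)\in\R^6$, $\alpha=1,2,3$, be the scaled Jacobi
momenta. Two such systems differ by a rotation with coefficients
$c=c_{\alpha\beta}=c_{\beta\alpha}$ and $s=s_{\alpha\beta}$, where $0<|c|<1$
and $c^2+s^2=1$. If $p=p_\alpha$ and $p'=p_\beta$, $\beta\ne\alpha$, are taken
as independent variables, then $k=k_\alpha$ and $k'=k_\beta$ satisfy
\begin{equation}\label{jacobi}
 k=\frac{p'-cp}{s},\quad k'=\frac{cp'-p}{s},\quad
 P^2=k^2+p^2=k'^2+p'^2=\frac{p^2+p'^2-2c\,p\cdot p'}{s^2},
\end{equation}
and $dP=|s|^{-3}dp\,dp'$. Squares and scalar products are extended bilinearly
to complex vectors. The pairings $(\cdot\,,\cdot)$ of functions are bilinear
too, and $f\otimes g$ is the operator $f(g,\cdot\,)$. We write
$\langle q\rangle=(1+|q|^2)^{1/2}$. The root $\sqrt z$ has positive imaginary
part for $z\notin[0,\infty)$.

The Hamiltonians are $H=P^2+v_1+v_2+v_3$ and $h_\alpha=k_\alpha^2+v_\alpha$,
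and $R(z)=(H-z)^{-1}$, $R_0(z)=(P^2-z)^{-1}$. Each $v_\alpha$ is a real
function of the pair coordinate $x\in\R^3$. For some $b\in(0,\infty]$ we assume
\begin{equation}\label{pot}
 e^{2b'|x|}v_\alpha\in L_2(\R^3)\quad\text{for all } b'<b .
\end{equation}
In \cite{M} the Fourier transform of $v_\alpha$ is holomorphic for
$|\Img k|<2b$ (with $b=\infty$ in the first of the two classes considered
there) and is $O(\langle k\rangle^{-\theta_0})$, $\theta_0>3/2$, in every
smaller tube. This implies \eqref{pot} by Plancherel's theorem.

As in \cite{M}, all eigenvalues of $h_\alpha$ are taken to be negative.%
\footnote{In \cite[Secs.~2, 3]{M} the pair T-matrix, with its poles at the
negative eigenvalues removed, is bounded up to the cut. That excludes
eigenvalues in $[0,\infty)$. It also excludes zero-energy resonances, which
are allowed here.}
They are finite in number and are denoted, with multiplicity, by $\lambda_a$,
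where $a=(\alpha,j)$ is called a channel. The spectrum $\sigma(H)$ contains
$[0,\infty)$ and all the rays $[\lambda_a,\infty)$. The orthonormal
eigenfunctions $\psi_a$ and the form factors $\phi_a=v_\alpha\psi_a$ satisfy
\begin{equation}\label{psi}
 \psi_a(k)=-\phi_a(k)/(k^2-\lambda_a).
\end{equation}
Since $e^{2b'|x|}v_\alpha\psi_a\in L_1$, the functions $\phi_a(k)$ and
$\tilde\phi_a(k)=\overline{\phi_a(\bar k)}$ are holomorphic for $|\Img k|<2b$.

Put $\bv=\diag\{v_1,v_2,v_3\}$, $\Omega=(1,1,1)$ and
$\Upsilon=\Omega^\dagger\Omega-1$. The matrix of Faddeev components is
\[
 M(z)=\bv-\bv\,\Omega^\dagger R(z)\,\Omega\,\bv .
\]
Let $\cO(\C^6)$ be the Fourier image of $C_0^\infty(\R^6)$. To continue $M$ in
the sense of distributions means to continue $(F',M(z)F)$ for all
$F,F'\in\cO(\C^6)^3$.

The operator $\Psi$ is given by
$(\Psi f)_\alpha=\sum_j\psi_{\alpha,j}(k_\alpha)f_{\alpha,j}(p_\alpha)$, and
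$\Phi$ is defined in the same way with $\phi_a$ in place of $\psi_a$. The
restrictions to the energy shells are
\[
 (J_0f)(\hat P)=f(\sqrt z\,\hat P),\quad \hat P\in S^5;\qquad
 (J_1f)_a(\hat p)=f_a(\sqrt{z-\lambda_a}\,\hat p),\quad\hat p\in S^2 .
\]
The operator $J=\diag\{J_0,J_1\}$ has values in
$\hH=L_2(S^5)\oplus\bigoplus_aL_2(S^2)$, and $J^\dagger$ is its transpose. Set
\begin{gather*}
 \bQ=\begin{pmatrix}J_0\Omega M\\ J_1\Psi^*\Upsilon M+J_1\Phi^*\end{pmatrix},
 \qquad
 \bQ^\dagger=\bigl(M\Omega^\dagger J_0^\dagger,\;
        \Phi J_1^\dagger+M\Upsilon\Psi J_1^\dagger\bigr),\\
 \hT=J\begin{pmatrix}\Omega M\Omega^\dagger&\Omega M\Upsilon\Psi\\
 \Psi^*\Upsilon M\Omega^\dagger&\Psi^*(\Upsilon\bv+\Upsilon M\Upsilon)\Psi
 \end{pmatrix}J^\dagger .
\end{gather*}
These products have their usual meaning. At $z=E\pm i0$, with $E$ above the
thresholds concerned, the shells are real and one takes the limit of the
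products containing $M(E\pm i\eps)$. For complex $z$ these boundary values
are continued into the physical sheet. The off-shell variable of $\bQ$ and
$\bQ^\dagger$ is tested with $\cO(\C^6)^3$. The existence of the limits and of
their continuations is proved in Lemma~\ref{physical}.

For a multi-index $l=(l_0,(l_a))$ put $L=\diag\{l_0,l_a\}$ and
$\tilde L=\diag\{|l_0|,l_a\}$. Let $A=\diag\{A_0,A_a\}$, where $A_0=-\pi iz^2$
and $A_a=-\pi i\sqrt{z-\lambda_a}$. The truncated scattering matrix is
\[
 S_l=1+\tilde L\,\hT LA .
\]

We shall use the analytic Fredholm theorem \cite[Theorem VI.14]{RS}: if $K(z)$
is a holomorphic family of compact operators on a connected open set, and
$1+K(z)$ is invertible at one point, then it is invertible outside a discrete
set and its inverse is meromorphic. All constants $C$ are locally uniform
in $z$.

The domains in the theorem are exhausted by those belonging to smaller values
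of $b$. We may therefore assume from now on that $b$ is finite and that
\eqref{pot} holds with $b'=b$.

\section{The two-body T-matrix on its two sheets}

The index of the pair is omitted in this section. Let $\fh=L_2(\R^3)$ and write
\[
 v=w\,\sv\,w^*,\qquad w=e^{-b|x|}(1-\Delta)^{3/8},\qquad
 \sv=(1-\Delta)^{-3/8}e^{2b|x|}v\,(1-\Delta)^{-3/8}.
\]
The operator $\sv$ is compact in $\fh$, because $H^{3/4}(\R^3)\subset L_4$ and
$e^{2b|x|}v$ is an $L_2$-limit of functions from $C_0^\infty$. In momentum space
\[
 (wf)(k)=(\omega(k),f),\qquad
 \omega(k)(q)=\frac b{\pi^2}\,
 \frac{\langle q\rangle^{3/4}}{(b^2+(k-q)^2)^2}.
\]
The $\fh$-valued function $\omega$ is holomorphic for $|\Img k|<b$. If
$|\Img k|\le b'<b$ and $k$ lies within a bounded distance of $k_0\in\R^3$, then
\begin{equation}\label{sharp}
 |(\omega(k),f)|\le C\langle k\rangle^{3/4}f^\sharp(k_0),\qquad
 f^\sharp=\langle\cdot\rangle^{-13/4}*|f|,\qquad
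 \|f^\sharp\|_2+\|f^\sharp\|_\infty\le C\|f\| .
\end{equation}
In particular $\langle k\rangle^{-3/4}w$ is bounded. With
$\varphi_a=\sv w^*\psi_a\in\fh$ we have $\phi_a(k)=(\omega(k),\varphi_a)$ and
$\tilde\phi_a(k)=(\omega(k),\bar\varphi_a)$. By \eqref{psi}, the $\varphi_a$
belonging to one eigenvalue are linearly independent.

The pair T-matrix is $t(\vk^2)=w\tau(\vk)w^*$, where
\[
 \tau(\vk)=\sv-\sv w^*(h-\vk^2)^{-1}w\sv,\qquad\Img\vk>0 .
\]
For $|\Img\vk|<b$ let $({\rm j}f)(\hat k)=(\omega(\vk\hat k),f)$, $\hat k\in S^2$,
and $\gamma(\vk)={\rm j}^\dagger{\rm j}$. The function $\gamma$ is even and
holomorphic. The pair scattering matrix is
$1-\pi i\vk\,{\rm j}\tau(\vk){\rm j}^\dagger$ with $\vk=\sqrt z$. A non-real $z$
at which it is not invertible is called a pair resonance.

\begin{lemma}\label{two}
The function $\tau$ continues meromorphically to $\Img\vk>-b$ and has the
following properties.
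\begin{itemize}
\item[\rm(a)] $\tau(-\vk)-\tau(\vk)=\pi i\vk\,\tau(\mp\vk)\gamma(\vk)\tau(\pm\vk)$
for $|\Img\vk|<b$.
\item[\rm(b)] In $\Img\vk\ge0$ the function
$\tau(\vk)+\sum_a\varphi_a\otimes\bar\varphi_a/(\lambda_a-\vk^2)$ is regular,
except possibly for a simple pole at $0$. There $\tau$ stays bounded as
$\Real\vk^2\to-\infty$.
\item[\rm(c)] A non-real $z$ with $\Img\sqrt z<b$ is a pair resonance if and
only if $-\sqrt z$ is a pole of $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
The resolvent identity gives $\tau=(1+\sv g)^{-1}\sv$, where
$g(\vk)=w^*(k^2-\vk^2)^{-1}w$. The contribution of $|k|>N$ to $g$ is even and
holomorphic for $|\vk|<N$. The remainder is the Cauchy integral
$\frac12\int_{-N}^Nr\gamma(r)(r-\vk)^{-1}dr$. Hence $g$ continues to
$\Img\vk>-b$, and
\[
 g(\vk)-g(-\vk)=\pi i\vk\,\gamma(\vk).
\]
Also $\|g\|\to0$ as $\Real\vk^2\to-\infty$ with $\Img\vk>0$. The analytic
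Fredholm theorem gives the continuation of $\tau$, and (a) follows.

The poles in $\Img\vk>0$ are read off from the definition. For real $\vk_0$
the number $\vk_0^2$ is not an eigenvalue of $h$. By the spectral theorem,
$(\vk^2-\vk_0^2)\tau(\vk)\to0$ weakly as $\vk=\vk_0+i\eps\to\vk_0$. This
excludes a pole at $\vk_0\ne0$ and a multiple pole at $0$, and proves (b).

Finally, $\tau$ is regular exactly where $1+\sv g$ is invertible, since
$(1+\sv g)^{-1}=1-\tau g$. Thus (c) follows from
$1+\sv g(-\vk)=(1+\sv g(\vk))(1-\pi i\vk\,\tau(\vk){\rm j}^\dagger{\rm j})$.
\end{proof}

\section{The unphysical sheets and the domains of continuation}

The part $\Re$ of the Riemann surface considered in \cite{M} has sheets of two
kinds. We call a channel \emph{active} on $\Pi_l$ if $l_a=1$.

A \emph{two-body sheet} has $l_0=0$ and $l_a\in\{0,1\}$, with equal values for
equal thresholds. The physical sheet is $l=0$. Crossing the real axis at $E<0$
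replaces $l_a$ by $1-l_a$ for all $\lambda_a<E$. Let $D_l$ be the set of
$z\notin\sigma(H)$ satisfying two conditions. First, for every active
$a=(\alpha,j)$ and every $\beta\ne\alpha$,
\begin{equation}\label{dom1}
 \Img\sqrt{z-\lambda_a}<|s_{\alpha\beta}|\,
 \min\bigl\{b,\;|\lambda_a|^{1/2}/|c_{\alpha\beta}|\bigr\}.
\end{equation}
Second, for active $a,a'$ belonging to different pairs,
\begin{equation}\label{dom2}
 P^2\ne z\quad\text{when}\quad p\in\sqrt{z-\lambda_a}\,S^2,\quad
 p'\in\sqrt{z-\lambda_{a'}}\,S^2 .
\end{equation}
This is the domain $\Pi_l^{\rm(hol)}$ of \cite{M}, where an inequality
$\Img\sqrt{z-\lambda}<d$ is written as $\Real z>\lambda-d^2+(\Img z)^2/(4d^2)$.
We put $D_l'=D_l$. For $l\ne0$, let $I_l$ be the open interval between the
highest active threshold and the next threshold, which may be $0$.

\begin{lemma}\label{convex}
For non-real $z$, condition \eqref{dom2} follows from \eqref{dom1}. Hence each
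set $D_l\cap\C^\pm$ is convex and borders on the whole half-axis to the right
of the active thresholds.
\end{lemma}

\begin{proof}
Let $\lambda\le\lambda'$ be the two thresholds, $\eta=\hat p\cdot\hat p'$ and
$z_*=(\lambda+\lambda')/(1+c^2)$. If $P^2=z$, then $z$ is a root of
\[
 q(z)=(1+c^2)^2(z-z_*)^2-4c^2\eta^2(z-\lambda)(z-\lambda'),
\]
whose leading coefficient is positive. Suppose the root is not real. Then
$q(z_*)>0$, so $\lambda<z_*$, which means $z_*<\lambda'/c^2$. Moreover
$q'(z_*)=-4c^2\eta^2s^2z_*\ge0$, so $\Real z\le z_*$. But \eqref{dom1} gives
$\Real z>\lambda'-s^2|\lambda'|/c^2=\lambda'/c^2$, a contradiction.
\end{proof}

A \emph{three-body sheet} has $l_0=\pm1$ and all $l_a=1$. It is the half-plane
$\C^\pm$, entered from the physical half-plane $\C^\mp$ through $(0,\infty)$.
It is cut along the set $Z_{\rm res}$ of rays $z_r[1,\infty)$ issuing from the
pair resonances $z_r$. Here we put $D_l'=D_l\setminus Z_{\rm res}$, where
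\begin{equation}\label{dom3}
 D_l=\{z\in\C^\pm:\ \Img\sqrt z<\delta\},\qquad
 \delta=\min_{\alpha\ne\beta}\frac{|s_{\alpha\beta}|}{1+|c_{\alpha\beta}|}
 \min\Bigl\{b,\ \min_j|\lambda_{\alpha,j}|^{1/2}\Bigr\}.
\end{equation}
These inequalities are among those defining $\Pi_l^{\rm(hol)}$ in
\cite[Sec.~4.4]{M}, so $D_l$ contains that domain. In the proofs we fix $r_0>1$
and shrink $D_l$ by requiring
\begin{equation}\label{dom4}
 r_0\Img\sqrt z<\delta,\qquad (r_0^2-1)|z|<|\lambda_a|\quad\text{for all }a.
\end{equation}
This loses nothing, since the smaller domains exhaust \eqref{dom3} as
$r_0\downarrow1$. Let $I_l$ be the open interval of $(0,\infty)$ on which $D_l$
borders. By Lemma~\ref{two}(c), pair resonances do not accumulate in the
closure of $D_l$. So $D_l'$ is open and borders on $I_l$. It is star-shaped
with respect to $0$ and contains a small half-disc, hence it is connected.

\section{The Faddeev equations on complex contours}

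By a \emph{system} we mean a pair $(\tau,B)$ of operators between two Hilbert
spaces, with $\tau:\cX_+\to\cX_-$ bounded and $B:\cX_-\to\cX_+$ compact. The
system is \emph{solvable} if $1+B\tau$ is invertible. Its solution is then
\[
 \cM=\tau(1+B\tau)^{-1}=(1+\tau B)^{-1}\tau .
\]

\subsection{Real momenta}

Take $\cX_\pm=L_2(\R^3;\fh)^3$, the $\alpha$-th component being a function of
$p_\alpha$, and let $w$ act on each component. The diagonal part of
$w^*\Omega^\dagger R_0\Omega w$ is multiplication by $g(\sqrt{z-p^2})$. Its
off-diagonal part $B^\ph$ has the kernels
\begin{equation}\label{kernel}
 B_{\alpha\beta}(p,p')=\frac{\omega(k)\otimes\omega(k')}{|s|^3\,(P^2-z)},
 \qquad\alpha\ne\beta,
\end{equation}
with $k,k',P$ as in \eqref{jacobi}. It is compact by the case $l=0$ of
Lemma~\ref{compact} below. Let $\tau^\ph$ be multiplication by
$\tau_\alpha(\sqrt{z-p^2})$. For $z\notin\sigma(H)$ the resolvent identity shows
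that
\[
 1+\sv w^*\Omega^\dagger R_0\Omega w=(1+\sv g)(1+\tau^\ph B^\ph)
\]
has the inverse $1-\sv w^*\Omega^\dagger R\,\Omega w$. Therefore
$(\tau^\ph,B^\ph)$ is solvable, and
\begin{equation}\label{Mph}
 M=w\cM^\ph w^*,\qquad (F',MF)=(w^*F',\cM^\ph w^*F).
\end{equation}
A \emph{test vector} is a triple of entire $\fh$-valued functions of
$p\in\C^3$ that decrease rapidly in every tube $|\Img p|\le C$. If
$F\in\cO(\C^6)^3$, then $w^*F$ is a test vector.

\subsection{The two systems attached to a sheet}

Fix $l$ and $z\in D_l$. We define a contour
$\Gamma=\{p=\rho(|\xi|)\hat\xi:\ \xi\in\R^3\}$, $\hat\xi=\xi/|\xi|$, and a
weight $\mu$. For $l_0=0$ let $\rho(r)=r$ and $\mu=1$. For $l_0=\pm1$ let
$\zeta=l_0\sqrt z$, so that $\Real\zeta>0$, and put
\[
 \rho(r)=\begin{cases}\zeta r,&r\le r_0,\\ \zeta r_0+r-r_0,&r\ge r_0,\end{cases}
 \qquad\quad \mu(\xi)=1+|1-\xi^2|^{-1/2}.
\]
The weight serves only to absorb a possible pole of $\tau_\alpha$ at $\vk=0$.
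The Jacobian in $dp=r^{-2}\rho^2\rho'\,d\xi$ is bounded and has a bounded
reciprocal.

To carry residues at the bound-state poles, we attach to the pair $\alpha$ a
sphere $\Sigma_a=\sqrt{z-\lambda_a}\,S^2$ for each active $a=(\alpha,j)$. The
spaces
\[
 \cX_\pm=L_2(\R^3,\mu^{\pm1}d\xi;\fh)^3\oplus\bigoplus_{a\ \rm active}L_2(S^2)
\]
do not depend on $z$. They are dual to each other under the pairing
\[
 (u',u)=\sum_\alpha\int_\Gamma(u'_\alpha,u_\alpha)\,dp
        +\sum_a\int_{S^2}u'_au_a\,d\hat p .
\]
A test vector $f$ defines an element of $\cX_+$, holomorphic in $z$. Its
components are $f_\alpha|_\Gamma$ and $(\bar\varphi_a,f_\alpha)|_{\Sigma_a}$.
When $f$ stands on the left of a pairing, $\varphi_a$ is used in place of
$\bar\varphi_a$.

We now define two systems, $(\tau^0,B^0)$ for $z\in D_l$ and $(\tau^l,B^l)$ for
$z\in D_l'$. They will describe $M$ and $M|_{\Pi_l}$, respectively.

Both $B^0$ and $B^l$ have the kernel \eqref{kernel}, where $p$ runs over $\Gamma$
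and the spheres of the pair $\alpha$, and $p'$ over $\Gamma$ and the spheres of
the pair $\beta\neq\alpha$. For $p\in\Sigma_a$ the factor $\omega(k)$ is replaced
by $\tilde\phi_a(k)$. For $p'\in\Sigma_{a'}$ the factor $\omega(k')$ is replaced
by $\phi_{a'}(k')$.

On $\Gamma$, both $\tau^0$ and $\tau^l$ are multiplication by $\tau_\alpha(\vk)$
with $\vk^2=z-p^2$. We take $\vk=\sqrt{z-p^2}$ unless $l_0\ne0$ and $|\xi|<1$.
For $l_0\ne0$ each system carries a \emph{sign} $\pm$, which prescribes
\begin{equation}\label{sign}
 \vk=\pm\zeta\sqrt{1-\xi^2}\quad\text{for }|\xi|<1,\qquad
 z=\zeta^2(1\pm i0)\quad\text{in the denominator of \eqref{kernel}}.
\end{equation}
The sign is $l_0$ for $(\tau^0,B^0)$ and $-l_0$ for $(\tau^l,B^l)$. On the sphere
$\Sigma_a$ the operators $\tau^0$, $\tau^l$ are the scalars
\begin{equation}\label{spheres}
 \tau^0=0,\quad\tau^l=-A_a\quad\text{if }l_0=0;\qquad\quad
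 \tau^0=A_a,\quad\tau^l=0\quad\text{if }l_0\ne0 .
\end{equation}

For $l_0\ne0$, the quantity $|\Img\rho(r)^2|$ increases strictly with $r$. So
$z-p^2$ is real only at $|\xi|=1$, where it has a simple zero. For $|\xi|<1$ it
runs over the segment $(0,z]$, which contains no pair resonance if $z\in D_l'$.
In all cases $\Real(z-p^2)\to-\infty$ as $|\xi|\to\infty$. Lemma~\ref{two}
therefore gives
\begin{equation}\label{taubound}
 \|\tau_\alpha(\vk)\|\le C\mu(\xi).
\end{equation}
Thus $\tau^0$ and $\tau^l$ are bounded from $\cX_+$ to $\cX_-$, and they are
holomorphic in $D_l$ and $D_l'$, respectively.

\begin{lemma}\label{compact}
The operators $B^0,B^l:\cX_-\to\cX_+$ are compact and holomorphic in $D_l$.
\end{lemma}

\begin{proof}
Call $(p,p')$ \emph{central} if $l_0\ne0$ and both points lie on $\Gamma$ with
$|\xi|,|\xi'|<r_0$.

\emph{Step 1: the denominator.} We show that for non-central points
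\begin{equation}\label{denom}
 |P^2-z|\ge C^{-1}(1+|p|^2+|p'|^2).
\end{equation}
If $l_0=0$ and both points are real, this is clear. If $l_0=0$ and both lie on
spheres, it is \eqref{dom2}; in that case $|\Img k|,|\Img k'|<2b$ by
\eqref{dom1}, so the form factors are defined. In every other case
\[
 |\Img k|,\ |\Img k'|<b,\qquad\text{and}\qquad
 |\Img k|<|\lambda_a|^{1/2}\ \text{ if }p\in\Sigma_a,
\]
with a uniform margin. For $l_0=0$ this follows from \eqref{jacobi} and
\eqref{dom1}. For $l_0\ne0$ it follows from \eqref{dom4}, because
$|\Img p|\le r_0\Img\sqrt z$ on $\Gamma$ and on all the spheres. For
$p\in\Sigma_a$ we have $P^2-z=k^2-\lambda_a$, and taking the real part gives
\eqref{denom}. The case where $p'$ lies on a sphere is symmetric.

It remains to treat $l_0\ne0$ and $p,p'\in\Gamma$. Write $p=\zeta\xi_0+\xi_1$,
where $\xi_0$ is the point of the ball $|\xi|\le r_0$ nearest to $\xi$ and
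$\xi_1=\xi-\xi_0$, and do the same for $p'$. By linearity $P=\zeta P_0+P_1$
with real $P_0,P_1$. For non-central points
$P_0^2\ge\max\{\xi_0^2,\xi_0'^2\}=r_0^2$. Since $\xi_1\cdot\xi_0=r_0|\xi_1|$, we
also have
\[
 s^2P_0\cdot P_1=\xi_1\cdot(\xi_0-c\xi_0')+\xi_1'\cdot(\xi_0'-c\xi_0)\ge0 .
\]
Hence
\begin{equation}\label{positive}
 \Real\frac{P^2-z}{\zeta}
 =\Real\Bigl[\zeta(P_0^2-1)+2P_0\cdot P_1+\frac{P_1^2}{\zeta}\Bigr]
 \ge\Bigl(r_0^2-1+\frac{P_1^2}{|\zeta|^2}\Bigr)\Real\zeta ,
\end{equation}
which proves \eqref{denom}.

\emph{Step 2: the non-central part.} Where $|p|+|p'|\le N$, the kernel is
bounded and holomorphic in $z$. Since $\mu$ is locally integrable, this part is
a holomorphic Hilbert--Schmidt operator. For large $N$, by \eqref{sharp} and
\eqref{denom}, the rest contributes to $(u,Bu')$ at most
\[
 CN^{-1/2}\iint u(p)^\sharp(k_0)\;u'(p')^\sharp(k_0').
\]
The integrals are taken with respect to $d\xi$ on $\Gamma$ and $d\hat p$ on the
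spheres. On a sphere, $u(p)$ and $u'(p')$ stand for $u_a\bar\varphi_a$ and
$u'_{a'}\varphi_{a'}$, and we set $\mu=1$. For $p'\in\Gamma$ we choose
$k_0=(\xi'-c\Real p)/s$, otherwise $k_0=\Real k$, and $k_0'$ is chosen
symmetrically. Now $\mu\in L_1+L_\infty$ and the spheres have finite measure.
So by \eqref{sharp} the integral of $\mu(\xi')\,u(p)^\sharp(k_0)^2$ over $p'$ is
at most $C\|u(p)\|^2$, and similarly for $u'$. Multiply the two factors by
$(\mu(\xi')/\mu(\xi))^{\pm1/2}$ and apply the Schwarz inequality. The
contribution is then at most $CN^{-1/2}\|u\|_{\cX_-}\|u'\|_{\cX_-}$. Letting
$N\to\infty$ proves the lemma for the non-central part.

\emph{Step 3: the central part.} Here the kernel is
$\zeta^{-2}|s|^{-1}\omega(k)\otimes\omega(k')\,Z_\eps(\xi,\xi')$ with $\eps=\pm0$,
where
\[
 Z_\eps=\bigl[\xi^2+\xi'^2-2c\,\xi\cdot\xi'-s^2(1+i\eps)\bigr]^{-1}
\]
does not depend on $z$. The factor in front of $Z_\eps$ is smooth near the set
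$|\xi|,|\xi'|\le r_0$. Cut it off outside this set and expand it in a Fourier
series $\sum K_{mn}e^{im\cdot\xi}e^{in\cdot\xi'}$. The $K_{mn}$ are compact in
$\fh$ and holomorphic in $\zeta$, and their norms are summable, locally uniformly
in $\zeta$. So it suffices to show that, on the ball of radius $r_0$, the scalar
operator $Z_\eps:L_2(\mu^{-1})\to L_2(\mu)$ is compact and norm continuous up to
$\eps=\pm0$. By complex conjugation we may take $\eps>0$.

Where both $|\xi|$ and $|\xi'|$ are close to $1$ the kernel is bounded, since
$2-2|c|-s^2=(1-|c|)^2>0$. Elsewhere one of the two weights is bounded. As the
kernel is symmetric, it is enough to consider $Z_\eps:L_2\to L_2(\mu)$. Write
\[
 Z_\eps=i\int_0^\infty e^{its^2(1+i\eps)}\,e^{-it\xi^2}\,
        e^{2ict\,\xi\cdot\xi'}\,e^{-it\xi'^2}\,dt .
\]
The integrand is a Hilbert--Schmidt operator, continuous in $t$. Let $t\ge1$,
$\|u\|_2=1$ and $G(\xi)=\int_{|\xi'|<r_0}e^{2ict\,\xi\cdot\xi'}u(\xi')\,d\xi'$.
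Plancherel's theorem gives $\|G\|_2\le Ct^{-3/2}$ and
$\|\nabla G\|_2\le Ct^{-1/2}$. Thus the integral of $|G|^2$ over any sphere
$|\xi|=r$ is at most $2\|G\|_2\|\nabla G\|_2\le Ct^{-2}$. We use this bound
where $\bigl||\xi|-1\bigr|<1/t$, and $\mu\le Ct^{1/2}$ elsewhere, to get
$\int\mu|G|^2\le Ct^{-5/2}$. The integrand therefore has norm $O(t^{-5/4})$, and
the integral converges in norm, uniformly for $\eps\ge0$.
\end{proof}

\subsection{Restrictions to the energy shells}

Let $X:\cX_+\to\tilde L\hH$ select the components on the spheres. Define
$U:\cX_-\to\tilde L\hH$ as zero if $l_0=0$. If $l_0\ne0$, let $U$ have values in
$L_2(S^5)$ and be given by
\[
 U=\sum_\alpha U_\alpha,\qquad
 (U_\alpha u)(\hat P)=\bigl(\omega(k_\alpha),u_\alpha(p_\alpha)\bigr),\qquad
 (k_\alpha,p_\alpha)=\sqrt z\,\hat P .
\]
This makes sense because these $p_\alpha$ lie on $\Gamma$. In the coordinates
$\hat P=l_0\bigl(\sqrt{1-\xi^2}\,\hat k,\,\xi\bigr)$, $|\xi|<1$,
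\begin{equation}\label{surface}
 d\hat P=\sqrt{1-\xi^2}\;d\hat k\,d\xi,\qquad\sqrt{1-\xi^2}\le2/\mu .
\end{equation}
Hence $U$ is bounded and holomorphic. Let $X^\dagger$, $U^\dagger$ be the
transposed operators, so that $UX^\dagger=0$ and $XU^\dagger=0$. Put
\[
 Y=U-XB,\qquad Y^\dagger=U^\dagger-BX^\dagger .
\]
Here $B$ may be either $B^0$ or $B^l$, since they differ only in the central
part. For $n=0,l$, with $\cM^n$ the solution of $(\tau^n,B^n)$, define
\begin{equation}\label{QT}
 Q^n=X+Y\cM^n,\qquad Q^{n\dagger}=X^\dagger+\cM^nY^\dagger,\qquad
 T^n=Y\cM^nY^\dagger-XBX^\dagger .
\end{equation}
Note that $T^n=YQ^{n\dagger}=Q^nY^\dagger$.

At $z=E\pm i0$, $E\in I_l$, the contour and the spheres are real. By
\eqref{psi} and \eqref{kernel}, the blocks of $Y$ and $Y^\dagger$ belonging to
$\Gamma$ are then
\begin{equation}\label{real1}
 \tilde L\begin{pmatrix}J_0\Omega\\J_1\Psi^*\Upsilon\end{pmatrix}w
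 \qquad\text{and}\qquad
 w^*\bigl(\Omega^\dagger J_0^\dagger,\ \Upsilon\Psi J_1^\dagger\bigr)\tilde L .
\end{equation}
In the active channels we have in the same way
\begin{equation}\label{real2}
 -XBX^\dagger=J_1\Psi^*\Upsilon\bv\Psi J_1^\dagger,\qquad
 Xw^*F=J_1\Phi^*F,\qquad (w^*F',X^\dagger\,\cdot\,)=(F',\Phi J_1^\dagger\,\cdot\,).
\end{equation}

\section{Continuation of the Faddeev equations through the cut}

Fix a real $E$ that is not a threshold and lies to the right of all active
thresholds. We require $E<0$ if $l_0=0$, and $E\in I_l$ if $l_0\ne0$. For $z$
near $E$ and $\lambda_a<E$, the equation $\rho(r)^2=z-\lambda_a$ has a root
$r_a(z)$ near a point $r_a(E)>0$. If $l_0\ne0$, then $r_a(E)>r_0$ by
\eqref{dom4}, and $\rho$ is extended linearly to complex $r$ near that point.

Choose small discs $\Delta_a$ centred at the points $r_a(E)$, any two being
equal or disjoint. In each disc replace the middle half of the real diameter by
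an upper or a lower semicircle, and discard the spheres. The formulas of
Sec.~5.2, with a fixed sign in \eqref{sign}, then define an \emph{indented
system}.

This system is holomorphic in a full neighbourhood of $E$. Indeed, the
indentations avoid the poles at the $\lambda_a$, and $\tau_\alpha$ has no real
pole other than $0$, so \eqref{taubound} persists. For $r\in\Delta_a$ the number
$z-p^2$ is close to $\lambda_a<0$, while $k$ is nearly real. Hence
$P^2-z=k^2-(z-p^2)$ satisfies \eqref{denom}, and the proof of
Lemma~\ref{compact} applies.

Consider a triple of $\fh$-valued functions of $p=\rho(r)\hat\xi$, defined for
$r>0$ and for $r$ in the discs. We call it \emph{regular} if it has finite
$\cX_+$-norm on $\Gamma$ and is holomorphic in each $\Delta_a$ with values in
$L_2(S^2;\fh)$. A regular function defines an element of $\cX_+$, for the
original and for the indented system, in the same way as a test vector. Every
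function $Bu$ is regular. To see this, let $p$ in Step~2 of Lemma~\ref{compact}
range over $\rho(r)S^2$; the estimates are uniform in $r\in\Delta_a$.

Two systems are called \emph{equivalent} if they are solvable simultaneously
and, for regular $f$ and $f'$, give the same values of $(f',\tau(B\tau)^mf)$,
$m\ge0$, and of $(f',\cM f)$. A path passes $r_a(z)$ on the \emph{physical side}
if it goes below this point for $\Img z>0$, or above it for $\Img z<0$.

\begin{lemma}\label{indent}
Let $z$ be non-real and close to $E$. Then $(\tau^0,B^0)$ is equivalent to the
indented system that passes all $r_a(z)$ on the physical side. The system
$(\tau^l,B^l)$ is equivalent to the one that passes $r_a(z)$ on the unphysical
side exactly for the active $a$. In both cases the sign in \eqref{sign} is kept.
\end{lemma}

\begin{proof}
By Lemma~\ref{two}(b), the singular part of $\tau_\alpha$ in $\Delta_a$ consists
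of terms $-\varphi_a\otimes\bar\varphi_a/(p^2+\lambda_a-z)$. Let $u,u'$ be
regular, and move the path from the physical to the unphysical side of $r_a(z)$.
For each channel with this threshold, $\int(u'_\alpha,\tau_\alpha u_\alpha)\,dp$
acquires the residue term
\[
 -A_a\int_{S^2}\bigl(u'_\alpha(p),\varphi_a\bigr)
 \bigl(\bar\varphi_a,u_\alpha(p)\bigr)\,d\hat p,\qquad
 p=\sqrt{z-\lambda_a}\,\hat p .
\]
The contour $\Gamma$ itself passes on the physical side if $l_0=0$. If $l_0\ne0$
it passes on the unphysical side, since $\Img\sqrt{z-\lambda_a}<r_0|\Img\zeta|$.
The values \eqref{spheres} are thus exactly the required residue terms. So
$(u',\tau u)$ is the same for a system and for its indented counterpart. The
regular function $B\tau u$ is also the same, because the kernel of $B$ is
holomorphic in the discs. This proves the equality of the iterates.

Let $f$ be regular, and let $u$ solve $u+B\tau u=f$ in one of the two systems.
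Then $f-B\tau u$ is a regular function extending $u$, so it solves the equation
in the other system as well. This is a bijection between the solutions. For
$f=0$, by the Fredholm alternative, it gives simultaneous solvability. For
general $f$ it gives the equality of $(f',\cM f)=(f',\tau u)$.
\end{proof}

We next show that $(\tau^0,B^0)$ describes the physical sheet. From here on
$\cM^n$, $Q^n$ and $Q^{n\dagger}$ are also regarded as distributions, by
inserting the test vectors $w^*F$ and $w^*F'$.

\begin{lemma}\label{physical}
The system $(\tau^0,B^0)$ is solvable at every point of $D_l$. The on-shell
operators continue holomorphically from $I_l$ to $D_l$, and
\[
 \cM^0=M,\qquad Q^0=\tilde L\bQ,\qquad Q^{0\dagger}=\bQ^\dagger\tilde L,\qquad
 T^0=\tilde L\,\hT\tilde L .
\]
\end{lemma}

\begin{proof}
For $l_0=0$ the operator $\tau^0$ vanishes on the spheres. So $1+B^0\tau^0$ is
block triangular and invertible, and $\cM^0=\cM^\ph\oplus0$. Steps 1--3 prove
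solvability and $\cM^0=M$ for $l_0\ne0$.

\emph{Step 1: iterates.} Take $E\in I_l$ and the indented system belonging to
$(\tau^0,B^0)$. It is also defined for real $\zeta$ near $E^{1/2}$ and
$z=\zeta^2(1+i\eps)$, with small $l_0\eps>0$ and $\vk=\sqrt{z-p^2}$. Up to
$\eps=0$, the operator $B$ is norm continuous in $(\zeta,\eps)$ by the proof of
Lemma~\ref{compact}. The operator $\tau$ is strongly continuous, by dominated
convergence and \eqref{taubound}, which remains valid because
$|1-\xi^2+i\eps|\ge|1-\xi^2|$.

For real $\zeta$ the contour $\Gamma$ is just $\R^3$, reparametrized. So for
$\eps\ne0$ the proof of Lemma~\ref{indent}, now with no residues, shows that the
indented system is equivalent to $(\tau^\ph,B^\ph)$. Consequently, for test
vectors $f,f'$, the two holomorphic functions
\[
 \bigl(f',\tau^0(B^0\tau^0)^mf\bigr)\qquad\text{and}\qquad
 \bigl(f',\tau^\ph(B^\ph\tau^\ph)^mf\bigr)
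\]
extend continuously to a real interval and agree there. Hence they agree in all
of $D_l$.

\emph{Step 2: test vectors are dense in $\cX_+$.} Fix $z\in D_l$ and let
$u\in\cX_-$ annihilate all test vectors. Take those whose only nonzero component
is $f_\alpha=\chi\,y(p)\,e^{-(1+t)p^2}$, where $\chi\in\fh$, $y$ is a monomial and
$t\ge0$. After integration over the angles, the condition reads
$\int e^{-tx}d\nu(x)=0$. Here $\nu$ is a finite complex measure carried by the
curve $\{\rho(r)^2:r\ge0\}$ and the points $z-\lambda_{\alpha,j}$. Multiply by
$e^{tx'}$ and integrate over $t$. This shows that the Cauchy transform
$\int(x-x')^{-1}d\nu(x)$ vanishes for large negative $\Real x'$.

Since $|\Img\rho(r)^2|$ increases strictly, the curve is a simple arc with
connected complement, and it misses the points $z-\lambda_{\alpha,j}$. The
transform therefore vanishes almost everywhere, and applying $\bar\partial$ gives
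$\nu=0$. The monomials are total in $L_2(S^2)$, $\chi$ is arbitrary, and the
$\varphi_a$ belonging to one eigenvalue are independent. Thus $u=0$. The same
argument applies to test vectors standing on the left.

\emph{Step 3: solvability.} By Step 1 and the Neumann series, for small
$\theta\in\C$,
\[
 \bigl(f',\tau^0(1+\theta B^0\tau^0)^{-1}f\bigr)
 =\bigl(f',\tau^\ph(1+\theta B^\ph\tau^\ph)^{-1}f\bigr).
\]
Both sides are meromorphic in $\theta\in\C$, and the right side is regular at
$\theta=1$. By Step 2, all negative Laurent coefficients of
$\cM_\theta=\tau^0(1+\theta B^0\tau^0)^{-1}$ at $\theta=1$ vanish. So
$(1+\theta B^0\tau^0)^{-1}=1-\theta B^0\cM_\theta$ is regular there. The system is
solvable, and $\cM^0=M$ by \eqref{Mph}.

\emph{Step 4: on-shell operators.} For any $l_0$, the operators \eqref{QT} with
$n=0$ are now holomorphic in $D_l$. It remains to identify their boundary values.
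For $\chi\in\tilde L\hH$, the function $Y^\dagger\chi$ and the function
representing $(\chi,Y\,\cdot\,)$ are regular, since $U^\dagger\chi$ vanishes for
$|\xi|>1$. They are continuous in $z$ up to $I_l$. By Lemma~\ref{indent}, all
matrix elements in \eqref{QT} may therefore be computed in the indented system.

By the analytic Fredholm theorem that system is solvable near $E$ outside a
discrete set. At the remaining real points its solution $(1+\tau B)^{-1}\tau$ is
continuous. It is also the strong limit, as $\eps\to0$, of the solutions
equivalent to $\cM^\ph$; for $l_0\ne0$ this holds because $\tau B$ is norm
continuous in Step 1, $B$ being compact. In view of \eqref{Mph}, \eqref{real1} and
\eqref{real2}, the limits defining $\tilde L\bQ$, $\bQ^\dagger\tilde L$ and
$\tilde L\hT\tilde L$ exist at these points. They equal the boundary values of
$Q^0$, $Q^{0\dagger}$ and $T^0$.
\end{proof}

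\begin{lemma}\label{unphysical}
The system $(\tau^l,B^l)$ is solvable in $D_l'$ outside a discrete set. Its
solution $\cM^l$ is meromorphic and is the continuation of $M$ to
$D_l'\subset\Pi_l$.
\end{lemma}

\begin{proof}
Take $E\in I_l$, and the indented system that is equivalent to $(\tau^l,B^l)$ in
a given half-plane. When $z$ crosses the real axis near $E$, the physical and
unphysical sides are interchanged. Lemma~\ref{indent} identifies the system on
the other side of the axis.

If $l_0\ne0$, it is the system $(\tau^0,B^0)$ attached to the opposite three-body
sheet, whose sign is also $-l_0$. This system is solvable and gives $M$, by
Lemma~\ref{physical}.

If $l_0=0$, it is $(\tau^{l'},B^{l'})$, where $l'_a=1-l_a$ for $\lambda_a<E$ and
$l'_a=0$ otherwise. This is the sheet pasted to $\Pi_l$ along $I_l$. Either
$l'=0$, or the highest active threshold of $l'$ is lower than that of $l$. By
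induction on this threshold, the system $(\tau^{l'},B^{l'})$ is solvable outside
a discrete set and continues $M$.

In both cases the indented system is solvable somewhere, hence outside a discrete
set. Its matrix elements between test vectors join those on the two sides of
the axis. In particular $(\tau^l,B^l)$ is solvable at some point of the part of
$D_l'$ in the given half-plane. That part is connected by Sec.~4, so the analytic
Fredholm theorem applies. For $l_0=0$ the argument works in each half-plane.
Every component of the open set $D_l'$ meets one of them, so the real points of
$D_l'$ are included.
\end{proof}

\section{The representation for $M(z)$ in unphysical sheets}

The two systems act in the same spaces, and it remains to subtract them.

\begin{lemma}\label{jump}
For $z\in D_l'$,
\begin{equation}\label{jumpeq}
 \tau^l-\tau^0-\tau^l(B^l-B^0)\tau^0
 =-(X^\dagger+\tau^lU^\dagger)\,LA\,(X+U\tau^0).
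\end{equation}
The identity remains true if $\tau^l$ and $\tau^0$ are interchanged in both
products.
\end{lemma}

\begin{proof}
The mixed terms on the right vanish, since $X$ and $U$ have values in different
components of $\hH$. On the spheres $\tau^l-\tau^0=-A_a$ by \eqref{spheres}. This
accounts for $-X^\dagger LAX$ and settles the case $l_0=0$.

Let $l_0\ne0$. In the central part $P=\zeta P_0$ and
$|s|^{-3}dp\,dp'=\zeta^6dP_0$. Moreover
\[
 \frac{\zeta^4}{P_0^2-1+il_00}-\frac{\zeta^4}{P_0^2-1-il_00}
 =l_0A_0\,\delta(|P_0|-1).
\]
Hence $(B^l-B^0)_{\alpha\beta}=l_0A_0U_\alpha^\dagger U_\beta$ for $\alpha\ne\beta$,
first on smooth functions and then by continuity. By \eqref{surface}, the operator
$l_0A_0U_\alpha^\dagger U_\alpha$ is multiplication by $-\pi i\vk\gamma(\vk)$ for
$|\xi|<1$, where $\vk=l_0\zeta\sqrt{1-\xi^2}$, and by zero for $|\xi|>1$. So
Lemma~\ref{two}(a) gives, on the $\alpha$-th copy of $\Gamma$,
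\[
 \tau^l-\tau^0=-l_0A_0\,\tau^lU_\alpha^\dagger U_\alpha\tau^0
              =-l_0A_0\,\tau^0U_\alpha^\dagger U_\alpha\tau^l .
\]
Adding the diagonal and off-diagonal terms yields $-l_0A_0\tau^lU^\dagger U\tau^0$,
and similarly in the other order.
\end{proof}

Let $z\in D_l'$ be a point where $(\tau^l,B^l)$ is solvable. The left side of
\eqref{jumpeq} equals $\tau^l(1+B^0\tau^0)-(1+\tau^lB^l)\tau^0$. Since
$(1+B\tau)^{-1}=1-B\cM$ and $(1+\tau B)^{-1}=1-\cM B$, for either system we have
\[
 (X+U\tau)(1+B\tau)^{-1}=Q,\qquad
 (1+\tau B)^{-1}(X^\dagger+\tau U^\dagger)=Q^\dagger .
\]
Multiply \eqref{jumpeq} by $(1+\tau^lB^l)^{-1}$ on the left and by
$(1+B^0\tau^0)^{-1}$ on the right, and treat the second form of the identity in
the same way. This gives
\begin{equation}\label{resolvent}
 \cM^l-\cM^0=-Q^{l\dagger}LA\,Q^0=-Q^{0\dagger}LA\,Q^l .
\end{equation}
Applying $Y$ on the left, and then also $Y^\dagger$ on the right, we find
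\[
 (1+T^0LA)\,Q^l=Q^0,\qquad T^l-T^0=-T^lLA\,T^0=-T^0LA\,T^l .
\]
By Lemma~\ref{physical}, $1+T^0LA$ is the restriction of $S_l$ to $\tilde L\hH$.
On the complementary subspace $S_l$ is the identity. The last two relations
therefore say that
\begin{equation}\label{inverse}
 S_l^{-1}=1-T^lLA,\qquad Q^l=S_l^{-1}Q^0 .
\end{equation}
We have arrived at the following statement. It contains the main theorem of
\cite{M}, namely the representation (7.34) of that paper.

\begin{theorem}\label{main}
Let the potentials satisfy \eqref{pot}, let the pair Hamiltonians have only
negative eigenvalues, and let $\Pi_l$ be any unphysical sheet of $\Re$. Then
$\tilde L\bQ$, $\bQ^\dagger\tilde L$ and the bounded operator $S_l$ are
holomorphic in the domain $D_l$ of the physical sheet, and $S_l^{-1}$ is
meromorphic in $D_l'$. The matrix $M(z)$ continues, in the sense of distributions
over $\cO(\C^6)$, to $D_l'\subset\Pi_l$, and in particular to the domain
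$\Pi_l^{\rm(hol)}$ of that sheet. The continuation is
\[
 M\big|_{\Pi_l}=M-\bigl(M\Omega^\dagger J_0^\dagger,\;
 \Phi J_1^\dagger+M\Upsilon\Psi J_1^\dagger\bigr)\,LA\,S_l^{-1}\tilde L
 \begin{pmatrix}J_0\Omega M\\ J_1\Psi^*\Upsilon M+J_1\Phi^*\end{pmatrix},
\]
with all operators on the right taken in the physical sheet. Its only
singularities in $D_l'$ are poles, and at each of them $S_l$ has the eigenvalue
zero.
\end{theorem}

\begin{proof}
The holomorphy is Lemma~\ref{physical}. By Lemma~\ref{unphysical} the continuation
exists and equals $\cM^l$. Since $T^l$ is meromorphic, so is $S_l^{-1}$, by
\eqref{inverse}. Substituting \eqref{inverse} into \eqref{resolvent} gives
$\cM^l=\cM^0-Q^{0\dagger}LA\,S_l^{-1}Q^0$, which is the stated formula by
Lemma~\ref{physical}. A pole of the right side must be a pole of $S_l^{-1}$. At
such a point $S_l$ annihilates the range of the leading Laurent coefficient of
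$S_l^{-1}$.
\end{proof}

\end{document}
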